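\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\BZ{\mathbb Z}
\def\CD{\mathcal D}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Non diffuse surgeries on L-space twisted torus knots]
{Non diffuse surgeries on L-space twisted torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an L-space twisted torus knot $T^{l,m}_{p,q}$ with $q=pk\pm1$. We prove that $\frac rs$-surgery along $K$ has non diffuse fundamental group for all $\frac rs\ge pq+l^2m$. This is stronger than failing to be left-orderable. When $l=p-1$ and $m=1$, and also for a class of knots with alternating surgeries, we reach the whole L-space range $\frac rs\ge 2g(K)-1$. For torus knots we show that the unique product property fails on exactly this range.
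\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$-sphere $Y$ is called an L-space when its Heegaard Floer homology is as small as possible, that is, when $\operatorname{rank}\widehat{HF}(Y)=|H_1(Y;\BZ)|$. Boyer, Gordon and Watson \cite{BGW} conjectured that an irreducible rational homology sphere is an L-space precisely when its fundamental group is not left-orderable. Dehn surgery provides many test cases. For a knot $K\subset S^3$ of genus $g(K)$, write $M_{\frac rs}$ for the result of $\frac rs$-surgery along $K$, where $s>0$ and $\gcd(r,s)=1$. If $K$ is an L-space knot, meaning that it is nontrivial and some positive surgery is an L-space, then its L-space slopes are exactly those with $\frac rs\ge 2g(K)-1$ \cite{OS}.

Adding $m$ positive full twists to $l$ adjacent strands of the $(p,q)$-torus knot gives the twisted torus knot $T^{l,m}_{p,q}$. Whenever we use this notation, we assume that
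\[
q=pk\pm1,\qquad p\ge2,\qquad k\ge1,\qquad m\ge1,\qquad 1\le l\le p-1 .
\]
Vafaee \cite{Va} determined the L-space knots in this family. Extending \cite{C} and other earlier work, Tran \cite{Tr} proved that for these knots $\pi_1(M_{\frac rs})$ is not left-orderable when $\frac rs\ge2g(K)-1$. The class of knots has since been enlarged. Nie treated closures of $1$-bridge braids \cite{N1} and then all $(1,1)$ L-space knots \cite{N2}, and Li's theorem on manifolds of Heegaard genus two \cite{Li} covers all L-space knots of tunnel number one. In this paper we strengthen the conclusion instead.

An element $g$ of a subset $A$ of a group is an \emph{extreme point} of $A$ if there is no $h\ne1$ with $gh,gh^{-1}\in A$. Following Bowditch \cite{Bo}, a group is \emph{diffuse} if every nonempty finite subset has an extreme point. A group has \emph{unique products} if, for all nonempty finite subsets $A$ and $B$, some element has exactly one expression $ab$ with $a\in A$ and $b\in B$. The last property implies Kaplansky's unit conjecture for the group, and
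\[
\text{left-orderable}\ \Longrightarrow\ \text{diffuse}\ \Longrightarrow\ \text{unique products}\ \Longrightarrow\ \text{torsion-free}.
\]
Kionke and Raimbault \cite{KR} found by computer that the group of the Weeks manifold is not diffuse. In the appendix to \cite{KR}, Dunfield gave a closed hyperbolic $3$-manifold whose group is diffuse but not left-orderable. So the following theorems are not formal consequences of non left-orderability, or of the L-space conjecture.

\begin{thm}\label{main}
Let $K$ be an L-space twisted torus knot $T^{l,m}_{p,q}$, where $q=pk\pm1$. If $\frac rs\ge pq+l^2m$, then $\pi_1(M_{\frac rs})$ is not diffuse. In fact, it has no nontrivial diffuse quotient.
\end{thm}

For many knots we obtain every L-space slope. As in \cite{KM}, a knot is \emph{twist positive} if it is the closure of a positive braid on at least two strands that contains a full twist. If we remove a small ball around an unknotting crossing of an alternating knot diagram, the double branched cover of the remaining tangle is the exterior of a knot in $S^3$. The class of knots that arise in this way is denoted by $\CD$ \cite{DMV}. It contains $381$ of the knots in the SnapPy census \cite{BKM}.

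\begin{thm}\label{full}
Let $K$ be a nontrivial knot of one of the following kinds:
\begin{enumerate}
\item $K=T^{p-1,1}_{p,pk\pm1}$ or $K=T^{p-1,2}_{p,pk+1}$;
\item $K\in\CD$, and $K$ is twist positive or is a $(1,1)$ L-space knot.
\end{enumerate}
If $\frac rs\ge2g(K)-1$, then $\pi_1(M_{\frac rs})$ is not diffuse. In fact, it has no nontrivial diffuse quotient.
\end{thm}

For torus knots the conclusion can be strengthened once more.

\begin{thm}\label{torus}
Let $K$ be a nontrivial positive torus knot. If $\frac rs\ge2g(K)-1$, then $\pi_1(M_{\frac rs})$ does not have unique products, and neither does any of its nontrivial quotients.
\end{thm}

The bound $2g(K)-1$ in Theorems \ref{full} and \ref{torus} cannot be lowered. All smaller slopes give left-orderable groups when $K$ is a torus knot, because the L-space conjecture holds for Seifert fibered spaces \cite{BGW}. Zhao \cite{Zh} proved the same for the $(-2,3,7)$-pretzel knot, which is $T^{2,1}_{3,5}$. This gives the following.

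\begin{cor}
Let $K$ be a nontrivial positive torus knot or the $(-2,3,7)$-pretzel knot. Then $\pi_1(M_{\frac rs})$ is diffuse if and only if it is left-orderable, if and only if $\frac rs<2g(K)-1$. For torus knots, these conditions are also equivalent to having unique products.
\end{cor}

In particular, infinitely many closed hyperbolic $3$-manifolds have non diffuse groups. For the knots of Theorem \ref{main} that are not covered by Theorem \ref{full} or \ref{torus}, we do not settle the bounded interval $2g(K)-1\le\frac rs<pq+l^2m$. We also do not decide whether the hyperbolic surgeries above have unique products.

The proofs in \cite{Tr,N1,N2} use an action on the line and show that the meridian has no fixed point. A diffuse group need not act on the line. We replace this step by a maximum principle along closed chains of three or four group elements, followed by a limiting argument. Section \ref{prelim} develops these tools and collects identities in the knot groups. Theorems \ref{main} and \ref{full} are proved in Section \ref{pf}, and Theorem \ref{torus} in Section \ref{up}.

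\section{Preliminary lemmas}\label{prelim}

Let $\mu$ and $\lambda$ be a meridian and the corresponding preferred longitude of $K$. We use the same letters for elements of the knot group and for their images in quotients. In $\pi_1(M_{\frac rs})$ the peripheral subgroup becomes cyclic, with a generator $v$ such that
\[
\mu=v^s,\qquad \lambda=v^{-r}.
\]
Since $\mu$ normally generates, $\mu\ne1$ in every nontrivial quotient.

A \emph{cone} in a group is a submonoid $T$ that is invariant under conjugation and satisfies $T\cap T^{-1}=\{1\}$. It is \emph{root-closed} if $g^j\in T$ with $j\ge1$ implies $g\in T$. If $T$ is a cone, or a root-closed cone, then so is $T^{-1}$.

\subsection{Locally invariant orders}

In this subsection $\Gamma$ is a nontrivial diffuse group. A total order on $\Gamma$ is \emph{locally invariant} if $g<\max\{gh,gh^{-1}\}$ for all $g$ and all $h\ne1$. Such orders exist, as observed by Linnell and Witte Morris \cite{LW}. Indeed, order each finite subset by deleting extreme points one at a time, from largest to smallest, and pass to a limit. The locally invariant orders form a compact subset of $\{0,1\}^{\Gamma\times\Gamma}$. This set is preserved by the maps $g\mapsto xgx'$ and $g\mapsto g^{-1}$.

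A locally invariant order has no largest element. For $h\ne1$, the sequence $(xh^jx')_{j\in\BZ}$ continues to increase once it has increased. Consequently:
\begin{enumerate}
\item[(A)] the sequence is either increasing on all of $\BZ$ or decreasing on some ray $j\le j_0$;
\item[(B)] if $i_0<i_1<i_2$, then $xh^{i_1}x'<\max\{xh^{i_0}x',xh^{i_2}x'\}$.
\end{enumerate}

We write $g\in[e,f]$ if $(e,g,f)=(xh^{i_0}x',xh^{i_1}x',xh^{i_2}x')$ for some $x,h,x'\in\Gamma$ and integers $i_0\le i_1\le i_2$. This is symmetric in $e$ and $f$, and it implies $g^{-1}\in[e^{-1},f^{-1}]$. By (B), it also implies that $g\in\{e,f\}$ or $g<\max\{e,f\}$.

For a finite set $E\subset\Gamma$, we write $g\preceq E$ if $g\le\max E$ in \emph{every} locally invariant order. In that case
\[
xgx'\preceq xEx'\qquad\text{and}\qquad g^{-1}\preceq E^{-1}.
\]
If $g\preceq E$ and $e\preceq F$ for every $e\in E$, then $g\preceq F$.

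\begin{lemma}\label{chain}
Let $g_1,\dots,g_n\in\Gamma$ be not all equal, and put $g_{n+1}=g_1$. If $g_i\in[e_i,g_{i+1}]$ for $1\le i\le n$, then $g_i\preceq\{e_1,\dots,e_n\}$ for every $i$.
\end{lemma}

\begin{proof}
Fix a locally invariant order. We can choose $i$ so that $g_i$ is the largest of the $n$ elements and $g_{i+1}<g_i$. Then $g_i\in[e_i,g_{i+1}]$ forces $g_i\le e_i$.
\end{proof}

For $w\in\Gamma$, let $H(w)$ be the set of all $g$ such that $g\preceq\{w^{-n},w^n\}$ for some $n\ge0$.

\begin{lemma}\label{bounded}
The set $H(w)$ is a subgroup containing $w$. If $g^j\in H(w)$ for some $j\ne0$, then $g\in H(w)$.
\end{lemma}

\begin{proof}
The set contains $w$ and is closed under inversion. Suppose $g\preceq\{w^{\pm n}\}$ and $h\preceq\{w^{\pm n'}\}$. Then $gh\preceq\{w^{\pm n}h\}$, and each $w^{\pm n}h\preceq\{w^{\pm(n+n')}\}$. The last claim holds because $g\in[1,g^{|j|}]$.
\end{proof}

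The next proposition takes the place of the fixed point argument. Limits of translates of a locally invariant order also appear in \cite{LW}.

\begin{proposition}\label{cone}
Let $v,w\in\Gamma$. Suppose that $H(w)=\Gamma$ and that $v^t\preceq\{1,w^j\}$ for some $t\ne0$ and $j\ge1$. Then $v$ lies in a root-closed cone.
\end{proposition}

\begin{proof}
Fix a locally invariant order. Since $H(w)=\Gamma$, the powers of $w$ are cofinal, and in particular $w\ne1$. Replacing the order by its image under inversion if necessary, we may assume that $\{w^i:i\ge0\}$ is cofinal.

Let $x\in\Gamma$, and choose $n$ with $x^{-1}\preceq\{w^{\pm n}\}$. Then
\[
w^i=x\,x^{-1}w^i\le\max\{xw^{i-n},xw^{i+n}\}.
\]
Hence $\{xw^i:i\ge-n\}$ is cofinal. As there is no largest element, the sequence $(xw^i)$ is increasing for large $i$. Define locally invariant orders $<_i$ by declaring $g<_ih$ when $gw^i<hw^i$. Replace $<$ by a cluster point of these orders as $i\to+\infty$. We now have
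\begin{equation}\label{right}
x<xw\qquad\text{for all }x\in\Gamma.
\end{equation}

Let $x'\in\Gamma$, and choose $n$ with $x'\preceq\{w^{\pm n}\}$. Then $x'^{-1}w^{-n}\preceq\{w^{-2n},1\}$. By \eqref{right}, for every $x$ we get
\[
xx'\le xw^n<xw^{n+1}=(xw^{2n+1}x')(x'^{-1}w^{-n})\le xw^{2n+1}x'.
\]
Since $x$ may be replaced by $xw^i$, the sequence $(xw^ix')_i$ is not decreasing on any ray. By (A) it is increasing. Thus $w$ belongs to
\[
T=\{g\in\Gamma:\ xgx'\ge xx'\text{ for all }x,x'\in\Gamma\}.
\]
It is immediate from the definition that $T$ is a cone, and $T$ is root-closed by (A).

Finally, $v^{-t}\preceq\{1,w^{-j}\}$ gives $xv^{-t}x'\le\max\{xx',xw^{-j}x'\}=xx'$ for all $x$ and $x'$. So $v^t\in T$, and $v$ lies in $T$ or in $T^{-1}$.
\end{proof}

\subsection{Twist positive knots}

The genus enters through the next lemma. Statements of this type underlie \cite{Tr} and form the second half of Nie's property (D) \cite{N1}. Reading the longitude from a positive diagram is also the method of \cite{IMT}. We give a proof because Section \ref{up} needs cones that may not be root-closed.

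\begin{lemma}\label{twist}
Let $K$ be twist positive, let $\frac rs\ge2g(K)-1$, and let $\Gamma$ be a nontrivial quotient of $\pi_1(M_{\frac rs})$. Then no cone in $\Gamma$ contains $v$.
\end{lemma}

\begin{proof}
Write $K$ as the closure of a positive braid with $n$ strands and $e$ crossings that begins with a full twist. Then $2g(K)-1=e-n>0$. Suppose that a cone $T$ contains $v$. Declaring $g\le h$ when $g^{-1}h\in T$ defines a partial order invariant under left and right multiplication. After replacing $\mu,\lambda,v,T$ by their inverses if necessary, every Wirtinger generator is conjugate to $\mu$, and so is $\ge1$.

The full twist is the $n$th power of the positive braid in which an outermost strand passes over the other $n-1$ strands. Let $x_1,\dots,x_n$ be the Wirtinger generators of these $n$ successive overpasses. The generator at the start of the $i$th strand of the braid is a conjugate of $x_i$ by a word in $x_1,\dots,x_{i-1}$. Hence $x_1,\dots,x_n$ generate $\Gamma$.

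Let $\lambda_i$ be the preferred longitude corresponding to $x_i$. Then $x_i=v_i^s$ and $\lambda_i=v_i^{-r}$ for a conjugate $v_i$ of $v$. Since $r\ge(e-n)s$,
\[
x_i^e\lambda_i=v_i^{es-r}\le v_i^{ns}=x_i^n.
\]
On the other hand, $x_i^e\lambda_i$ is the product, in some order, of the generators of the over-arcs at the $e$ crossings. Let $j\ne i$. Delete all factors except the $n-1$ factors from the $i$th overpass and one factor from the $j$th. This gives
\[
x_i^{\,u}\,x_j\,x_i^{\,n-1-u}\le x_i^e\lambda_i\le x_i^n
\]
for some $u$, so $x_j\le x_i$. By symmetry all the $x_i$ are equal. Thus $\Gamma$ is cyclic, generated by $\mu$, and it is finite because $r\neq0$. But a cone contains no nontrivial element of finite order.
\end{proof}

\subsection{The knot groups of $T^{l,m}_{p,pk\pm1}$}

Put
\[
N=pq+l^2m,\qquad n=p-l,\qquad \lambda'=\mu^N\lambda .
\]
We use the presentations of \cite{C}, in the form recalled in \cite[Section 2]{Tr}. There are two generators $a,b$ and one relation. In terms of a word $z$ specified below, set
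\[
c=z^ma,\qquad d=z^mb^k.
\]

If $q=pk-1$, then $z=b^{1-kn}a^n$, $\mu=a^{-1}b^k$ and $\lambda'=a^nc^l$, and the relation is $a^{n+1}c^{l-1}=b^{k(n+1)-1}d^{l-1}$. Multiplying it on the left by $z^mb^{1-kn}$ gives $zc^l=d^l$. Hence
\begin{equation}\label{minus}
b^k=a\mu,\qquad d=c\mu,\qquad d^l=zc^l,\qquad \lambda'=a^nc^l=b^{kn-1}d^l.
\end{equation}

If $q=pk+1$, then $z=b^{kn+1}a^{-n}$, $\mu=b^{-k}a$ and $\lambda'=c^la^n$, and the relation is $ac^{l-1}a^n=b^kd^{l-1}b^{kn+1}$. Multiplying it on the left by $z^m$, we obtain
\begin{equation}\label{plus}
a=b^k\mu,\qquad c=d\mu,\qquad c^l=d^lz,\qquad \lambda'=c^la^n=d^lb^{kn+1}.
\end{equation}

When $l=p-1$, the two signs can be treated together.

\begin{lemma}\label{normal}
Suppose $l=p-1$. Let $(k',m',N')$ be $(k,m,N)$ if $q=pk-1$, and $(k+1,m-1,N-1)$ if $q=pk+1$. The knot group is generated by $\mu$ and an element $y$ such that the elements
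\[
\beta=y\mu,\qquad \alpha=\beta^{k'}\mu^{-1},\qquad \gamma=y^{m'}\alpha,\qquad \delta=y^{m'}\beta^{k'},\qquad \Lambda=\mu^{N'}\lambda
\]
satisfy
\[
\Lambda=\alpha\gamma^{p-1}=\beta^{k'-1}\delta^{p-1},\qquad \gamma^p=y^{m'}\Lambda,\qquad \delta^p=y^{m'+1}\mu\Lambda.
\]
\end{lemma}

\begin{proof}
The formulas for $\gamma^p$ and $\delta^p$ follow from the two formulas for $\Lambda$. If $q=pk-1$, take $y=z=b^{1-k}a$. Then $(\alpha,\beta,\gamma,\delta)=(a,b,c,d)$, and we apply \eqref{minus}.

If $q=pk+1$, take $y=a^{-1}b^{k+1}$. Then $b=\mu y$, $a=\mu\beta^k$ and $z=aya^{-1}$, so $c=\mu\beta^ky^m$ and $d=\mu\beta^ky^m\mu^{-1}$. Also $\alpha=\beta^ky$, $\delta=y^m\mu\beta^k$ and $b^{k+1}=ay=\mu\alpha$. By \eqref{plus},
\begin{align*}
\lambda'&=c^{p-1}a=\mu\beta^k(y^m\mu\beta^k)^{p-1}=\mu\beta^k\delta^{p-1},\\
\lambda'&=d^{p-1}b^{k+1}=\mu(\alpha y^{m-1})^{p-1}\alpha=\mu\alpha\gamma^{p-1}.
\end{align*}
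Since $\Lambda=\mu^{-1}\lambda'$, the lemma follows.
\end{proof}

\section{Non diffuse surgeries}\label{pf}

This section contains the proofs of Theorems \ref{main} and \ref{full}. In all three theorems the group $\pi_1(M_{\frac rs})$ is nontrivial. Indeed, its abelianization has order $r$, and $r=1$ occurs only for $+1$-surgery on the trefoil, whose group has order $120$. So it suffices to prove the statements about quotients.

We first dispose of the degenerate twisted torus knots. If $l\le\min\{p,q\}$, then exchanging the two solid tori bounded by the standard torus gives $T^{l,m}_{p,q}=T^{l,m}_{q,p}$, with the same value of $N$. If $l=1$ or $l=q$, then $K$ is the torus knot of type $(p,q)$ or $(q,p+mq)$ respectively, and $N>2g(K)-1$. These knots are covered by Theorem \ref{torus}, whose proof does not use this section. If $q=p-1$ and $l<q$, we exchange $p$ and $q$.

We may therefore assume that $q>p$ and $l\ge2$. Then $T^{l,m}_{p,q}$ is the closure of the $p$-braid $(\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{l-1})^{lm}$. So it is twist positive, and
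\[
2g(K)-1=N-(p+q+lm)<N.
\]
By \cite{Va}, it is an L-space knot exactly when $l=p-1$, or $m=1$ and $l\in\{2,p-2\}$.

For the rest of the section, suppose that $\Gamma$ is a nontrivial diffuse quotient of $\pi_1(M_{\frac rs})$.

\begin{proposition}\label{large}
Let $K=T^{l,m}_{p,q}$ be an L-space knot with $q>p$ and $l\ge2$, and let $\frac rs\ge N$. Then there is $w\in\Gamma$ such that $H(w)=\Gamma$ and $v^t\preceq\{1,w^j\}$ for some $t\ne0$ and $j\ge1$.
\end{proposition}

\begin{proof}
In each case we apply Lemma \ref{chain} to a closed chain in which all the $e_i$ are nonnegative powers of one element $w$. The resulting relation $v^t\preceq\{1,w^j\}$ gives $v\in H(w)$ by Lemma \ref{bounded}, and the same lemma then gives $H(w)=\Gamma$.

In Cases 1a and 1b we use the notation of Lemma \ref{normal}. Note that $\frac rs\ge N'$ and $\Lambda=v^{N's-r}$.

\smallskip
\underline{Case 1a}: $l=p-1$ and $\frac rs\le N'+1$. Here $\mu\Lambda=v^i$ with $0\le i\le s$. Thus
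\begin{align*}
\mu&=y^{-1}\beta\in[y^{-1},\,y^{-1}\beta^{k'}],\\
y^{-1}\beta^{k'}&=y^{-m'-1}\delta\in[y^{-m'-1},\,y^{-m'-1}\delta^p]=[y^{-m'-1},\,\mu\Lambda],\\
\mu\Lambda&\in[1,\mu].
\end{align*}
If the three elements of this chain are equal, then $\delta^{p-1}=1$, so $\delta=1$ and $\mu=y^{-m'-1}$. Otherwise Lemma \ref{chain} applies. Either way, $\mu\preceq\{1,y^{-m'-1}\}$. Take $w=y^{-1}$. Then $H(w)$ contains the generators $y$ and $\mu$.

\smallskip
\underline{Case 1b}: $l=p-1$ and $\frac rs\ge N'+1$. Here $\Lambda=v^{-i}$ with $i\ge s$. Since $\alpha=y(\mu y)^{k'-1}$ and $(\mu y)^{k'}=\mu\alpha$, we have
\begin{align*}
\Lambda&=y^{-m'}\gamma^p\in[\gamma^p,\,y^{-m'-1}\gamma^p]=[\gamma^p,\,y^{-1}\Lambda],\\
y^{-1}\Lambda&=(\mu y)^{k'-1}\gamma^{p-1}\in[\gamma^{p-1},\,(\mu y)^{k'}\gamma^{p-1}]=[\gamma^{p-1},\,\mu\Lambda],\\
\mu\Lambda&\in[1,\Lambda].
\end{align*}
As $\mu\Lambda\ne\Lambda$, Lemma \ref{chain} gives $\Lambda\preceq\{1,\gamma^p\}$. Take $w=\gamma$. Then $H(w)$ contains in turn $v$, $\alpha=\Lambda\gamma^{1-p}$, $\beta^{k'}=\alpha\mu$, $\beta$ and $y$.

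\smallskip
In the four remaining cases $m=1$ and $n\ge2$, so that $c=za$ and $d=zb^k$. Put $\omega=\mu^{-1}\lambda'=\lambda'\mu^{-1}$. We have $\lambda'=v^{-i}$ and $\omega=v^{-i-s}$ with $i=r-Ns\ge0$. Hence $\lambda'\ne\omega$ and
\begin{equation}\label{close}
\lambda'\in[1,\omega].
\end{equation}
In each case we give a chain from $\omega$ to $\lambda'$, which \eqref{close} closes up. By \eqref{minus} and \eqref{plus}, if $H(w)$ contains $v$ and one of $a$ and $b$, then it contains both, and $H(w)=\Gamma$.

\smallskip
\underline{Case 2a}: $l=p-2$ and $q=pk-1$. Here $n=2$ and $c=b^{1-2k}a^3$, so $\omega=b^{-k}a^3c^l=b^{k-1}c^{l+1}$. By \eqref{minus}, $c^ld^{-l}=z^{-1}$, and hence $c^ld^{1-l}=b^k$ and $c^ld^{-l}c=a$. Therefore
\begin{align*}
\omega&=b^{k-1}c^{l+1}\in[c^{l+1},\,b^kc^{l+1}],\\
b^kc^{l+1}&=c^ld^{1-l}c^{l+1}\in[c^{2l+1},\,c^ld^{-l}c^{l+1}]=[c^{2l+1},\,ac^l],\\
ac^l&\in[c^l,\,a^2c^l]=[c^l,\lambda'].
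\end{align*}
Thus $\omega\preceq\{1,c^{2l+1}\}$. Take $w=c$. Then $H(w)$ contains $a^2=\lambda'c^{-l}$, and hence $a$.

\smallskip
\underline{Case 2b}: $l=p-2$ and $q=pk+1$. Here $n=2$ and $c=b^{2k+1}a^{-1}$, so $cb^k=b^{2k+1}\mu^{-1}$ and $\omega=d^lcb^k$. By \eqref{plus}, $c^{-l}d^{l+1}=z^{-1}d=b^k$. Therefore
\begin{align*}
\omega&=d^lc^{1-l}d^{l+1}\in[d^{2l+1},\,d^lc^{-l}d^{l+1}]=[d^{2l+1},\,d^lb^k],\\
d^lb^k&\in[d^l,\,d^lb^{2k+1}]=[d^l,\lambda'].
\end{align*}
Thus $\omega\preceq\{1,d^{2l+1}\}$. Take $w=d$. Then $H(w)$ contains $b^{2k+1}=d^{-l}\lambda'$, and hence $b$.

\smallskip
\underline{Case 3a}: $l=2$ and $q=pk-1$. By \eqref{minus}, $c^2=z^{-1}d^2=b^kc\mu$, so $\omega=a^nb^kc$. Also $c=b^{1-kn}a^{n+1}$. Since $1-kn\le1-k(n-1)\le0$,
\begin{align*}
\omega&=a^nb^{1-k(n-1)}a^{n+1}\in[a^{2n+1},\,a^nb^{1-kn}a^{n+1}]=[a^{2n+1},\,a^nc],\\
a^nc&\in[a^n,\,a^nc^2]=[a^n,\lambda'].
\end{align*}
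Thus $\omega\preceq\{1,a^{2n+1}\}$. Take $w=a$.

\smallskip
\underline{Case 3b}: $l=2$ and $q=pk+1$. Here $c=b^{kn+1}a^{1-n}$ and $d=b^{kn+1}a^{-n}b^k$. By \eqref{plus}, $\lambda'=c\,b^{kn+1}a=c\,b^{k(n+1)+1}\mu$. Therefore
\begin{align*}
\omega&=b^{kn+1}a^{1-n}b^{k(n+1)+1}\in[b^{k(2n+1)+2},\,b^{kn+1}a^{-n}b^{k(n+1)+1}]=[b^{k(2n+1)+2},\,db^{kn+1}],\\
db^{kn+1}&\in[b^{kn+1},\,d^2b^{kn+1}]=[b^{kn+1},\lambda'].
\end{align*}
Thus $\omega\preceq\{1,b^{k(2n+1)+2}\}$. Take $w=b$.
\end{proof}

Propositions \ref{large} and \ref{cone} put $v$ in a cone of $\Gamma$, which contradicts Lemma \ref{twist}. This proves Theorem \ref{main}.

For the knots of Theorem \ref{full} we can take $w=v$, with no condition on the slope. The second part of the argument adapts the use of Wada's presentation \cite{Wa} for alternating links in \cite{BGW}.

\begin{proposition}\label{all}
Let $K$ be $T^{p-1,1}_{p,pk\pm1}$, or $T^{p-1,2}_{p,pk+1}$, or a knot in $\CD$. Then $H(v)=\Gamma$.
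\end{proposition}

\begin{proof}
For the twisted torus knots we use Lemma \ref{normal}, in which $m'\in\{0,1\}$. If $m'=0$, then $\alpha^p=\Lambda$ and $\beta^{k'}=\alpha\mu$. So $H(v)$ contains $\alpha$, $\beta$ and $y$ by Lemma \ref{bounded}. If $m'=1$, then $\Lambda\gamma^{-p}=y^{-1}$, and hence
\begin{align*}
y&=\beta\mu^{-1}\in[\mu^{-1},\,\beta^{k'}\mu^{-1}]=[\mu^{-1},\alpha],\\
\alpha&=\Lambda\gamma^{1-p}\in[\Lambda,\,\Lambda\gamma^{-p}]=[\Lambda,y^{-1}].
\end{align*}
Taking inverses gives $y^{-1}\in[\mu,\alpha^{-1}]$ and $\alpha^{-1}\in[\Lambda^{-1},y]$. So $y,\alpha,y^{-1},\alpha^{-1}$ form a closed chain. Either $y=y^{-1}$, in which case $y=1$, or Lemma \ref{chain} gives $y\preceq\{\mu^{\pm1},\Lambda^{\pm1}\}$. In both cases $y\in H(v)$, and therefore $H(v)=\Gamma$.

Now let $K\in\CD$. Its exterior is the double branched cover of a tangle with an alternating diagram and no closed component. Let $\Pi$ be the fundamental group of the tangle complement, based on the boundary sphere, modulo the squares of the meridians. It is generated by one involution $\tau_i$ for each arc of the diagram. The knot group is the subgroup of words of even length.

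Call an arc \emph{outer} if it reaches the boundary sphere, and let $\tau_0$ belong to an outer arc. The elements $g_i=\tau_0\tau_i$ generate the knot group. For an outer arc, $\tau_i$ is represented by a loop in the boundary sphere. Thus $g_i$ is peripheral, and its image in $\Gamma$ is a power of $v$. At a crossing with over-arc $i$ and under-arcs $j$ and $j'$, the Wirtinger relation $\tau_{j'}=\tau_i\tau_j\tau_i$ becomes
\[
g_j=g_ih^{-1},\qquad g_{j'}=g_ih,\qquad\text{where } h=g_j^{-1}g_i.
\]

Fix a locally invariant order on $\Gamma$, and let $U$ be the set of arcs on which $g_i$ is largest. If the over-arc of a crossing is in $U$, then $h=1$ in $\Gamma$, so both under-arcs are in $U$. Suppose that $U$ contains no outer arc. As the diagram is alternating, each arc of $U$ passes over exactly one crossing. These $|U|$ crossings account for $2|U|$ ends of arcs of $U$, that is, for all of them. Hence $U$ is a union of closed components, which is impossible. So the maximum is attained on an outer arc in every locally invariant order. It follows that every $g_i$ lies in $H(v)$.
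\end{proof}

By Proposition \ref{all} and Proposition \ref{cone} with $w=v$, there is a root-closed cone $T\subset\Gamma$ containing $v$. Let $\frac rs\ge2g(K)-1$. If $K$ is twist positive, this contradicts Lemma \ref{twist}.

If $K$ is a $(1,1)$ L-space knot, we use \cite[Lemma 8]{N2}. It says that $\mu$ lies in the smallest submonoid of the knot group that contains $\mu^{-1}$ and $\mu^{2g(K)-1}\lambda$ and is closed under conjugation and roots. In $\Gamma$, both of these elements are nonpositive powers of $v$, so they lie in $T^{-1}$. Hence $\mu\in T\cap T^{-1}=\{1\}$, again a contradiction. This proves Theorem \ref{full}.

\section{Surgeries without unique products}\label{up}

The first torsion-free groups without unique products were constructed by Rips and Segev \cite{RS}. Among $3$-manifold groups, Promislow \cite{Pr} found a flat example, and \cite{DLNV} treats the Fibonacci group $F(3,4)$ by computer. The following criterion borrows from \cite{RS} the idea of building the two sets out of long segments, so that only the endpoints need attention.

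\begin{lemma}\label{roots}
Let $\zeta$ be a central element of infinite order in a group $\Gamma$. Suppose that $g_1\cdots g_n=1$ with $n\ge1$, and that $g_1^e=\dots=g_n^e=\zeta$ for some $e\ge1$. Then $\Gamma$ does not have unique products.
\end{lemma}

\begin{proof}
Let $C=\{g_1\cdots g_j:1\le j\le n\}$. For each sign $\epsilon$, put
\[
X_\epsilon=\{f g_n^{\epsilon i_n}\cdots g_1^{\epsilon i_1}: f\in C,\ i_t\ge0\},\qquad
Y_\epsilon=\{g_1^{\epsilon j_1}\cdots g_n^{\epsilon j_n}: j_t\ge0\}.
\]
We claim that every product $xy$ with $(x,y)\in X_\epsilon\times Y_\epsilon$ has a second factorization in $X_\epsilon\times Y_\epsilon$. Write $x$ and $y$ as above. If some $i_t+j_t$ is positive, take the least such $t$ and move one letter $g_t^\epsilon$ from one factor to the other. This changes $x$, because $g_t\ne1$. Otherwise $x\in C$ and $y=1$. Since $g_1\cdots g_n=1$, we can then write $x=f g_t^\epsilon$ with $f\in C$, and $(f,g_t^\epsilon)$ is a second factorization. This proves the claim.

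Order each coset of $\la\zeta\ra$ by the exponent of $\zeta$. Since $g_t^e=\zeta$ is central, $X_+$ and $X_-$ meet the same finitely many cosets. The set $X_+$ meets each of them in an upward ray, and $X_-$ meets each in a downward ray. The same holds for $Y_+$ and $Y_-$. For a large integer $L$, put
\[
A=X_+\cap X_-\zeta^L,\qquad B=Y_+\cap Y_-\zeta^L.
\]
These sets are finite, and each meets the relevant cosets in intervals with at least two elements.

Let $(x,y)\in A\times B$. One of the pairs $(x\zeta,y\zeta^{-1})$ and $(x\zeta^{-1},y\zeta)$ lies in $A\times B$, unless $x$ and $y$ are both at the bottom of their intervals or both at the top. The pairs of bottom elements form a finite set that does not depend on $L$. For each of them, fix a second factorization in $X_+\times Y_+$. It lies in $A\times B$ when $L$ is large. The pairs of top elements are $(x_0\zeta^L,y_0\zeta^L)$, where $(x_0,y_0)$ ranges over a finite subset of $X_-\times Y_-$ that does not depend on $L$. For each of them, fix a second factorization $(x_1,y_1)\in X_-\times Y_-$ of $x_0y_0$. Then $(x_1\zeta^L,y_1\zeta^L)$ lies in $A\times B$ when $L$ is large. Thus no element of $AB$ is a unique product.
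\end{proof}

Let $K$ be the $(p,q)$-torus knot, where now $q>p\ge2$ are any coprime integers, and let $\frac rs\ge2g(K)-1$. Suppose that a nontrivial quotient $\Gamma$ of $\pi_1(M_{\frac rs})$ has unique products. Then $\Gamma$ is torsion-free, and $v$ has infinite order.

The knot group is $\la a,b\mid a^p=b^q\ra$, and its central element $a^p$ equals $\mu^{pq}\lambda$. The image of this element in $\Gamma$ is $v^{pqs-r}$. If $r=pqs$, then $a=b=1$ in $\Gamma$, which is impossible. So $e=|pqs-r|$ is positive, and $\zeta=v^e$ is central of infinite order.

Since $K$ is twist positive, Lemma \ref{twist} shows that the monoid generated by the conjugates of $v$ is not a cone. It therefore contains a nontrivial element together with its inverse. Hence $g_1\cdots g_n=1$ for some conjugates $g_1,\dots,g_n$ of $v$ with $n\ge1$. Each of them satisfies $g_t^e=\zeta$, and Lemma \ref{roots} gives a contradiction. This proves Theorem \ref{torus}.

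\end{document}
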